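\documentclass[oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=15.2cm,height=22cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\title{Counting bipolar and multipolar orientations on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baxter's formula counts bipolar orientations of planar maps whose two poles lie on the outer face. We remove the restrictions on the position of the poles, on their number, and on the genus. For bipolar orientations of the sphere we find a closed formula that records the degrees of all faces. By edges alone, the rooted series is
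\[
\frac{1-2t-\sqrt{1-8t}}{2(1+t)}=t+3t^2+13t^3+67t^4+\cdots.
\]
For all $g\ge0$ and $k,l\ge1$, the series of acyclically oriented maps of genus $g$ with $k$ sources and $l$ sinks is shown to be algebraic. The number of rooted ones with $n$ edges is asymptotic to $c\,8^n n^{4(g-1)+5(k+l)/4}$, with $c>0$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{poles} of an acyclic orientation of a graph are its sources and its sinks. The orientation is \emph{bipolar} if it has one pole of each kind. A \emph{map} of genus $g$ is a connected graph with at least one edge, cellularly embedded in the closed oriented surface of genus $g$. A bipolar orientation of a map of genus $0$ is called \emph{spherical}. It is called \emph{plane} if an outer face is chosen and both poles are incident to it. Baxter~\cite{Baxter} found that there are
\begin{equation}\label{eq:baxter}
2\,\frac{(i+j)!\,(i+j+1)!\,(i+j+2)!}{i!\,(i+1)!\,(i+2)!\;j!\,(j+1)!\,(j+2)!}
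\end{equation}
plane bipolar orientations with $i$ non-pole vertices and $j$ inner faces. Fusy, Poulalhon and Schaeffer~\cite{FPS} explained this formula by a bijection with non-intersecting triples of lattice paths.

This article solves the counting problem for any number of poles, placed anywhere, in any genus. Let $A_{g,k,l}$ be the series of acyclically oriented maps of genus $g$ with $k$ sources and $l$ sinks. Each has weight $1/|\Aut|$, times $u$ per non-pole vertex and $z_d$ per face of degree $d$. To \emph{root} an oriented map is to mark one of its edges; this multiplies its weight by its number of edges. The answer is expressed through the function
\[
R(\xi)=\xi+\frac u\xi-\sum_{d\ge2}z_d\,\xi^{d-1}.
\]
Let $\xi_\pm=\pm\sqrt u+\cdots$ be its two critical points near $0$, and put
\[
a_\pm=R(\xi_\pm),\qquad \gamma=\frac{a_+-a_-}{4},\qquad
b_\pm=\Big(\frac{\pm R''(\xi_\pm)}{2\gamma}\Big)^{1/2}=\frac1{\sqrt u}+\cdots.
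\]
Our first result is the counterpart of~\eqref{eq:baxter} when the poles are free.

\begin{theorem}\label{thm:sphere}
The series $S=A_{0,1,1}$ of spherical bipolar orientations and the series $\Phi$ of rooted ones are
\[
S=\log\frac{u}{\gamma^2},\qquad \Phi=\frac{\xi_+-\xi_-}{2\gamma}-1.
\]
If all faces have weight $v$, then
\begin{equation}\label{eq:product}
e^{-S/2}=\sum_{i,j\ge0}\frac1{1-4i^2}\binom{i+j-3/2}{j}\binom{2i+2j-1}{2i}u^iv^j,
\end{equation}
and
\begin{equation}\label{eq:param}
\Phi=\frac{\nu}{1-\nu+\mu\nu},\qquad\text{where}\quad
u=\frac{\mu(1-\nu)^2}{(1+\mu\nu)^2},\quad v=\frac{\nu(1-\mu)^2}{(1+\mu\nu)^2}.
\end{equation}
For $u=v=t$, which counts edges, $\Phi=(1-2t-\sqrt{1-8t})/(2+2t)$.
\end{theorem}

The other two results hold for all $g\ge0$ and $k,l\ge1$.

\begin{theorem}\label{thm:alg}
The series $A_{g,k,l}$ is a polynomial with rational coefficients, computable in finitely many steps, in the quantities
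\begin{equation}\label{eq:gens}
u^{\pm1},\ \ \gamma^{\pm1},\ \ \xi_+^{\pm1},\ \ \xi_-^{\pm1},\ \ (\xi_+-\xi_-)^{-1},\ \ b_+^{\pm1},\ \ b_-^{\pm1},\ \ z_d,\ \ R^{(i)}(\xi_\pm)\quad(i\ge0).
\end{equation}
In particular it is algebraic if all faces have the same weight, or if finitely many face degrees are allowed.
\end{theorem}

\begin{theorem}\label{thm:asym}
There is a constant $c_{g,k,l}>0$ such that the number of rooted acyclically oriented maps of genus $g$ with $k$ sources, $l$ sinks and $n$ edges is asymptotic to
\[
c_{g,k,l}\;8^n\,n^{\theta},\qquad \theta=4(g-1)+\tfrac54(k+l).
\]
\end{theorem}

Thus bipolar orientations of genus $g$ have exponent $4g-3/2$, whereas \eqref{eq:baxter} gives the exponent $-4$ for plane ones. Unlike the proof in~\cite{FPS}, our proofs are not bijective. The coefficients $1,3,13,67,381,\dots$ of $\Phi$ also count Dyck paths in which the up steps that do not start at ground level come in two colors~\cite{OEIS}. We do not know a bijection that explains this.

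\subsubsection*{Recent related work.}
Further bijections for plane bipolar orientations are given in~\cite{FFNO,BBF}. Kenyon, Miller, Sheffield and Wilson~\cite{KMSW} encode them by quadrant walks. Bousquet-M\'elou, Fusy and Raschel~\cite{BFR} use this encoding to count them with prescribed face degrees. Fusy~\cite{Fusy} considers orientations with one source and several sinks, all on the outer face.

The closest work beyond the disc is that of Di, Holden, Tu and Yu~\cite{DHTY}, who encode a class of pole-free oriented annular maps by walks. An extension to other surfaces is asked for in~\cite[Section~6]{KMSW}, and both higher genus and a fixed set of sources and sinks are proposed in~\cite[Section~1.2]{DHTY}. We treat the enumerative side of these questions for acyclic orientations, and say nothing about scaling limits. To our knowledge the three theorems are new, already for $(g,k,l)=(0,1,1)$. The last two parallel the results of Bender and Canfield on ordinary maps~\cite{BC1,BC2}.

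\subsubsection*{The main steps of the enumeration.}
In Section~\ref{sec:reduce}, inclusion--exclusion turns our series into an explicit transform of the series of ordinary maps, taken at modified face weights. In Section~\ref{sec:solve} we show that these weights are the ones whose Zhukovsky map is conjugate to $R$. This gives Theorem~\ref{thm:alg}, and Section~\ref{sec:sphere} deduces Theorem~\ref{thm:sphere}. Section~\ref{sec:upper} bounds the singularity of $A_{g,k,l}$ from above. The formula has terms of both signs, so the matching lower bound needs another argument. It is obtained in Section~\ref{sec:lower} by a gluing construction.

\section{Reduction to counting ordinary maps}\label{sec:reduce}

Let $F_g(w;y)$ be the series of unoriented maps of genus $g$, with weight $1/|\Aut|$, times $w$ per vertex and $y_d$ per face of degree $d\ge1$. Put
\[
F=\sum_g\hbar^{2g-2}F_g,\qquad Z=\exp\sum_{g,k,l}\hbar^{2g-2}\sigma^k\tau^lA_{g,k,l}.
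\]
Series are graded by $\deg y_d=\deg z_d=d$. In this section $z_1$ is kept as an indeterminate, although $Z$ does not depend on it.

\subsection{From orientations to subgraphs}
We begin with a classical kind of identity, see~\cite{CF,Gessel,Lass}.

\begin{lemma}\label{lem:graph}
Let $G=(V,E)$ be a graph without isolated vertices. Give weight $\sigma$ to sources, $\tau$ to sinks and $u$ to other vertices. The total weight of the acyclic orientations of $G$ is
\[
\sum_{E'\subseteq E}(-1)^{|E'|}\prod_{C}\Big((\sigma-u)^{|C|}+(\tau-u)^{|C|}-(-u)^{|C|}\Big),
\]
where $C$ ranges over the vertex sets of the components of $(V,E')$.
\end{lemma}

\begin{proof}
Take commuting variables $x_v$ with $x_v^2=0$. Let $I(\lambda)=\sum_J\lambda^{|J|}x^J$, summed over the sets $J\subseteq V$ that span no edge. Inclusion--exclusion on edges gives $I(\lambda)=\exp\sum(-1)^{|E'|}\lambda^{|C|}x^C$, summed over connected subgraphs $(C,E')$. So the displayed sum is the coefficient of $x^V$ in $I(\sigma-u)I(-u)^{-1}I(\tau-u)$.

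An acyclic orientation with a marked set $J$ of sources amounts to a set $J$ spanning no edge and an acyclic orientation of its complement. Every non-empty acyclic orientation has a source. Hence $I(-u)^{-1}$ is the series of acyclically oriented induced subgraphs, with weight $u$ per vertex. Our coefficient therefore counts acyclic orientations of $G$ with some marked sources, of weight $\sigma-u$, and some marked sinks, of weight $\tau-u$, all other vertices having weight $u$. Summing over the markings gives the result.
\end{proof}

Set $w=u-\sigma-\tau$, so that an isolated vertex of $(V,E')$ has weight $-w$. On a map, the numbers of edges and of vertices plus faces have the same parity. So the other components of $(V,E')$ have series $F(u-\sigma;-z)+F(u-\tau;-z)-F(u;-z)$.

It remains to put back the edges outside $E'$. With $\partial_i=\partial/\partial z_i$, one edge is added to a possibly disconnected map by the operator $\W$ of Morozov and Shakirov~\cite{MS}:
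\[
2\W=\sum_{i,j\ge1}\big(\hbar^2ij\,z_{i+j+2}\partial_i\partial_j+(i+j-2)z_iz_j\partial_{i+j-2}\big)
-2w\sum_{i\ge1} i\,z_{i+2}\partial_i+\frac{w^2z_2-wz_1^2}{\hbar^2}.
\]
The five terms describe an edge that joins two faces, splits a face, joins a face to a new vertex, joins two new vertices, or is a loop at a new vertex. Hence
\[
Z=e^{\W}\,e^{F(u-\sigma;-z)+F(u-\tau;-z)-F(u;-z)},\qquad e^{-\W}1=e^{F(w;-z)}.
\]
The first formula is a variant of Kazakov's representation of the Potts model~\cite{Kazakov}. Define $\E[G(y)]=e^{\W}G(-z)e^{-\W}1$. Then
\begin{equation}\label{eq:Z}
Z=\E[e^H],\qquad H=F(w+\sigma;y)+F(w+\tau;y)-F(w+\sigma+\tau;y)-F(w;y),
\end{equation}
and $H=-\sum_{i,j\ge1}\frac{\sigma^i\tau^j}{i!\,j!}\partial_w^{i+j}F$. Let $\hat A_{g,k,l}(w)$ be the coefficient of $\hbar^{2g-2}\sigma^k\tau^l$ in $\log Z$ at fixed $w$. Taylor's formula gives
\begin{equation}\label{eq:shift}
A_{g,k,l}=\sum_{i<k,\ j<l}\frac{(-1)^{i+j}}{i!\,j!}\,\partial_u^{i+j}\hat A_{g,k-i,l-j}(u).
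\end{equation}
Whenever we work at fixed $w$, we take $R(\xi)=\xi+w/\xi-\sum_{d\ge1}z_d\xi^{d-1}$.

\subsection{From the functional $\E$ to contour integrals}
Let $\nabla(x)=\sum_{d\ge1}x^{-d}\partial/\partial y_d$ and $s_i=\partial/\partial x_i$. Put
\[
U_i=\exp\sum_{m\ge1}\frac{\hbar^ms_i^{m+1}R^{(m)}(\xi_i)}{(m+1)!},\qquad
\Gamma_{ij}=\frac{\hbar^2s_is_j}{(\xi_i-\xi_j+\hbar s_i)(\xi_i-\xi_j-\hbar s_j)},
\]
\[
B_1=\frac{U_1-1}{s_1},\qquad B_r=\prod_{i=1}^r\frac{U_i}{s_i}\ \sum_{\mathcal G}\ \prod_{ij\in\mathcal G}\Gamma_{ij}\quad(r\ge2),
\]
where $\mathcal G$ ranges over the connected simple graphs on $\{1,\dots,r\}$. Each $B_r$ is a power series in $\hbar$, divisible by $\hbar^{\max(1,2r-2)}$, whose coefficients are polynomials in the $s_i$.

Contour integrals include the factor $1/2\pi\mathrm i$. In this section they are formal: one expands in $w$ and the $z_d$, and for $|\xi_1|>\dots>|\xi_r|$, and extracts the coefficient of $(\xi_1\cdots\xi_r)^{-1}$. The modified face weights are
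\begin{equation}\label{eq:yhat}
\hat y_d=\oint\Big(\int_\xi^{R(\xi)}x^{-d}\,dx\Big)d\xi=\delta_{d,2}-\oint\frac{\xi R'(\xi)}{R(\xi)^{d}}\,d\xi.
\end{equation}
The next computation follows the method of Br\'ezin and Hikami for Gaussian matrices with an external source~\cite{BH}.

\begin{proposition}\label{prop:E}
For every series $G(y)$,
\[
\E[G]=\exp\Big(\sum_{r\ge1}\frac1{r!}\oint\!\cdots\!\oint B_r\,\nabla(x_1)\cdots\nabla(x_r)\Big|_{x_i=R(\xi_i)}d\xi_1\cdots d\xi_r\Big)\,G\,\Big|_{y=\hat y}.
\]
\end{proposition}

\begin{proof}
Let $Q_d=-e^{\W}z_de^{-\W}$, so that $\E[y_{d_1}\cdots y_{d_r}]=Q_{d_1}\cdots Q_{d_r}1$. To compute $Q_d$ we may set $z_d=\hbar\sum_{i=1}^N\lambda_i^{-d}$, with $N$ arbitrary. The chain rule gives
\[
\W=\Psi^{-1}\Big(\frac\hbar2\sum_i\partial_{\lambda_i}^2\Big)\Psi,\qquad
\Psi=\prod_{i<j}(\lambda_i-\lambda_j)\prod_i\lambda_i^{w/\hbar}.
\]
Write $s=\partial/\partial x$, and let $e_i$ be the $i$th unit vector. For a polynomial $f(z)$, Leibniz's rule gives
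\[
Q_df=-\hbar\sum_i e^{\hbar s^2/2}\,\frac{(\Psi f)(\lambda+\hbar s\,e_i)}{\Psi(\lambda)}\;x^{-d}\Big|_{x=\lambda_i}.
\]
Let $T$ be the substitution $z_m\mapsto z_m+\hbar\big((\xi+\hbar s)^{-m}-\xi^{-m}\big)$ for all $m$, and let
\[
M=\Big(1+\frac{\hbar s}{\xi}\Big)^{w/\hbar}\prod_j\Big(1+\frac{\hbar s}{\xi-\lambda_j}\Big).
\]
The residue of $M$ at $\xi=\lambda_i$ is $\hbar s\,\Psi(\lambda+\hbar se_i)/\Psi(\lambda)$. So $Q_df$ is minus the sum of the residues at the $\lambda_i$ of
\begin{equation}\label{eq:Q}
e^{\hbar s^2/2}\,\frac{(MT-1)f}{s}\;x^{-d}\Big|_{x=\xi}.
\end{equation}
Each power of $s$ contributes a rational function of $\xi$ that is $O(\xi^{-2})$ at infinity. Hence $Q_df$ is the residue of~\eqref{eq:Q} at $\xi=0$. Near that point,
\[
M=\exp\Big(\frac1\hbar\int_\xi^{\xi+\hbar s}(R(\eta)-\eta)\,d\eta\Big),
\qquad\text{that is,}\qquad e^{\hbar s^2/2}M=e^{s(R(\xi)-\xi)}\,U.
\]
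This expression no longer involves $N$.

For $i<j$, applying $T_i$ to the integral gives $T_iM_j=(1+\Gamma_{ij})M_jT_i$. Therefore
\[
(M_1T_1)\cdots(M_rT_r)1=\prod_iM_i\prod_{i<j}(1+\Gamma_{ij}).
\]
Expand the last product over graphs and group the edges by components. It follows that $(M_1T_1-1)\cdots(M_rT_r-1)1$ is a sum over the partitions of $\{1,\dots,r\}$. A singleton contributes $M_i-1$, and a larger block contributes the product of its $M_i$ times the sum over its connected graphs.

The operator $e^{s(R(\xi)-\xi)}$ moves the evaluation point from $\xi$ to $R(\xi)$. So for $r\ge2$ the joint cumulant of $y_{d_1},\dots,y_{d_r}$ under $\E$ is $\oint\cdots\oint B_r\prod x_i^{-d_i}|_{x_i=R(\xi_i)}$. For $r=1$ we write
\[
e^{\hbar s^2/2}\,\frac{M-1}s=e^{s(R-\xi)}B_1+\frac{e^{s(R-\xi)}-1}{s}-\frac{e^{\hbar s^2/2}-1}s.
\]
The second term yields $\hat y_d$. The third yields a derivative in $\xi$, which has no residue. The proposition is now the usual expression of moments in terms of cumulants.
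\end{proof}

\section{Evaluating the transform}\label{sec:solve}

\subsection{The series of ordinary maps}
We use the following known results: see~\cite[Chapter~3]{Eynard}, the variational formula~\cite[Theorem~5.1]{EO}, and also~\cite{BGM}, where faces of all degrees are allowed. The series involved converge when $|w|$ and $\sup_d5^{-d}|y_d|$ are small, because the number of maps of fixed genus grows exponentially with the number of edges.

Let $V'(x)=x-\sum_dy_dx^{d-1}$ and $X(p)=\alpha+\gamma(p+1/p)$. Here $\alpha$ and $\gamma^2$ are the unique small solution of
\begin{equation}\label{eq:onecut}
V'(X(p))=Y(p)+Y(1/p),\qquad Y(p)=\frac{w}{\gamma p}+O(p^{-2})\ \text{ a power series in }1/p.
\end{equation}
(Lemma~\ref{lem:conj} will justify this second use of the letter $\gamma$.) Then
\begin{equation}\label{eq:F0}
\partial_w^2F_0=\log(\gamma^2/w).
\end{equation}
Set $\omega_{0,1}=0$ and $\omega_{0,2}=dp_1dp_2/(p_1-p_2)^2$. For $P=\{p_1,\dots,p_r\}$ and $2g-1+r>0$, the topological recursion defines
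\begin{multline}\label{eq:TR}
\omega_{g,r+1}(p_0,P)=\sum_\pm\Res_{p=\pm1}
\frac{\big(\frac1{p_0-p}-\frac1{p_0-1/p}\big)dp_0}{2\,(Y(p)-Y(1/p))\,dX(p)}
\Big[\omega_{g-1,r+2}(p,1/p,P)\\
+\sum_{\substack{g'+g''=g\\P'\sqcup P''=P}}\omega_{g',|P'|+1}(p,P')\,\omega_{g'',|P''|+1}(1/p,P'')\Big].
\end{multline}
These forms are finite combinations of products of forms $dp_i/(p_i\mp1)^{m_i+1}$ with $m_i\ge1$. If $r+j\ge1$ and $2g-2+r+j>0$, then at $x_i=X(p_i)$, with $|p_i|>1$,
\begin{equation}\label{eq:var}
\nabla(x_1)\cdots\nabla(x_r)\,\partial_w^jF_g=(-1)^j\int_{p_1}^\infty\!\!\cdots\int_{p_r}^\infty\underbrace{\int_0^\infty\!\!\cdots\int_0^\infty}_{j}\omega_{g,r+j}\;+\;\delta_{r,0}\,\kappa_{g,j}\,w^{2-2g-j}.
\end{equation}
The rational number $\kappa_{g,j}$ is fixed by the vanishing of $F_g$ at $y=0$.

\subsection{The modified weights}
From now on $z_1=0$. We take $w>0$ and the $z_d$ real, all smaller in absolute value than a small constant. On the annulus $1/3\le|\xi|\le1/2$ the difference $R(\xi)-\xi$ is small, and hence so is $\sup_d3^{-d}|\hat y_d|$. The formal integrals of Section~\ref{sec:reduce} become integrals over nested circles in this annulus. On these circles the sums defining $\nabla(R(\xi))$ converge.

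\begin{lemma}\label{lem:conj}
At $y=\hat y$ we have $\alpha=(a_++a_-)/2$ and $\gamma=(a_+-a_-)/4$. There is a holomorphic function $p(\xi)$ on $|\xi|\le1/2$ such that
\[
R(\xi)=X(p(\xi)),\qquad p(0)=0,\qquad p(\xi_\pm)=\pm1,\qquad p'(\xi_\pm)=b_\pm.
\]
It has an inverse $\xi(p)$ on a neighborhood of the closed unit disc, and $Y(p)=\xi(1/p)$.
\end{lemma}

\begin{proof}
Define $\alpha$ and $\gamma$ by the stated values. By Rouch\'e's theorem, $R$ has exactly two critical points in the disc $|\xi|\le 1/2$, and takes each value $x$ with $|x|<1/4$ exactly twice there. So the only zero of $R-a_\pm$ is the double zero $\xi_\pm$, and
\[
p=\frac{R-\alpha+\sqrt{(R-a_+)(R-a_-)}}{2\gamma}
\]
is meromorphic. It satisfies $X(p)=R$, so it is finite and non-zero for $\xi\ne0$. We choose the square root so that $p(0)=0$; then $p'(0)=\gamma/w$. On $|\xi|=1/2$ the number $|p+1/p|$ is large, so $|p|$ is large by the maximum principle. Rouch\'e's theorem now provides the inverse $\xi(p)$. Differentiating $R=X(p)$ twice gives $p'(\xi_\pm)$.

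For $|p|=1$, the two roots of $R=X(p)$ are $\xi(p)$ and $\xi(1/p)$. By~\eqref{eq:yhat} their sum is
\[
\oint\frac{\xi R'(\xi)\,d\xi}{R(\xi)-X(p)}=X(p)-\sum_d\hat y_dX(p)^{d-1}.
\]
Since $\xi'(0)=w/\gamma$, this is~\eqref{eq:onecut} with $Y(p)=\xi(1/p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\mathcal R$ be the $\mathbb Q$-algebra generated by~\eqref{eq:gens}, with $w$ in place of $u$. The equation $X(p)=R$ shows that the Taylor coefficients of $p(\xi)$ at $0$ and $\xi_\pm$ lie in $\mathcal R$. So do those of $Y$ at $\pm1$, and $Y'(\pm1)=-1/b_\pm$ is invertible. By~\eqref{eq:TR}, the coefficients of every $\omega_{g,r}$ lie in $\mathcal R$.

Apply Proposition~\ref{prop:E} to~\eqref{eq:Z}. As $\sigma\tau$ divides $H$, each coefficient of $Z$ in $\sigma,\tau,\hbar$ is a finite sum of multiple integrals. Their integrands are built from the coefficients of the $B_r$ and from the functions~\eqref{eq:var} at $p_i=p(\xi_i)$, on which $s_i$ acts as $R'(\xi_i)^{-1}\partial/\partial\xi_i$. The only other ingredient is the constant $\partial_w^2F_0(w;\hat y)$. It can be subtracted in $H$, and it contributes to $\log Z$ only through $\hat A_{0,1,1}$.

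In each variable $\xi_i$ the integrand is meromorphic in the disc, with poles at $0$, $\xi_+$, $\xi_-$ and the other variables. Integrating from the innermost circle outwards, we obtain iterated residues at $0,\xi_+,\xi_-$. These lie in $\mathcal R$. Hence $\hat A_{g,k,l}\in\mathcal R$ for $(g,k,l)\ne(0,1,1)$, while
\begin{equation}\label{eq:S}
\hat A_{0,1,1}=-\partial_w^2F_0(w;\hat y)=\log(w/\gamma^2).
\end{equation}
The algebra $\mathcal R$ is stable under $\partial_w$, because $\partial_w\xi_\pm=1/(\xi_\pm^2R''(\xi_\pm))$ and $R''(\xi_\pm)=\pm2\gamma b_\pm^2$. It also contains the derivative of~\eqref{eq:S}. So~\eqref{eq:shift} proves the theorem for $(g,k,l)\ne(0,1,1)$.

For $(0,1,1)$ the unrooted series is the logarithm~\eqref{eq:S}, and \emph{in this one case the theorem is to be read for the rooted series} $\Phi$, which is computed in the next section. Finally, all the quantities~\eqref{eq:gens} are algebraic when $R$ is rational.
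\end{proof}

\section{Specialization to the sphere}\label{sec:sphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The formula for $S$ is~\eqref{eq:S}. By Euler's relation, the number of edges is the number of non-pole vertices plus the number of faces. So $\Phi=DS$, where $D=u\partial_u+\sum z_d\partial_d$. Since $\xi_\pm$ are critical points, $Da_\pm=a_\pm-\xi_\pm$. This gives
\[
\Phi=2\,\frac{\xi_+-\xi_-}{a_+-a_-}-1.
\]

Now let $R(\xi)=\xi+u/\xi-v\xi/(1-\xi)$. Then $\xi_\pm=\pm\sqrt u\,\phi(\xi_\pm)$, with $\phi(\xi)=(1-v/(1-\xi)^2)^{-1/2}$. By Lagrange inversion,
\[
2\partial_u\gamma=\frac12\Big(\frac1{\xi_+}-\frac1{\xi_-}\Big)=\sum_{i\ge0}\frac{u^{i-1/2}}{1-2i}\,[\xi^{2i}]\,\phi(\xi)^{2i-1}.
\]
Integrating in $u$ gives~\eqref{eq:product}.

With $u,v$ as in~\eqref{eq:param}, the polynomial $(1+\mu\nu)^2\xi^2(1-\xi)^2R'(\xi)$ factors as
\[
\big((1+\mu\nu)\xi^2-2\mu\nu\xi-\mu(1-\nu)\big)\big((1+\mu\nu)\xi^2-2\xi+1-\nu\big),
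\]
and $\xi_\pm$ are the roots of the first factor. Hence
\[
\frac{a_+-a_-}{\xi_+-\xi_-}=1-\frac u{\xi_+\xi_-}-\frac v{(1-\xi_+)(1-\xi_-)}=\frac{2(1-\nu+\mu\nu)}{1+\mu\nu},
\]
which proves~\eqref{eq:param}. For $u=v=t$ we have $\mu=\nu$, and so $t(1+\Phi)^2=\Phi(1-\Phi)$.
\end{proof}

The case of three poles is as explicit. Equations~\eqref{eq:TR} and~\eqref{eq:var} give $\partial_w^3F_0=(b_++b_-)/2\gamma-1/w$ at $y=\hat y$. As $\hat A_{0,2,1}=-\frac12\partial_w^3F_0$, we get
\begin{equation}\label{eq:three}
A_{0,2,1}=A_{0,1,2}=\frac1{2u}-\partial_uS-\frac{b_++b_-}{4\gamma}.
\end{equation}

\section{The dominant singularity}\label{sec:upper}

To count by edges we set $u=t$ and $z_d=t$ for $d\ge2$. The exponent of $t$ then differs from the number of edges by the constant $2g-2+k+l$. Put $\eps=\sqrt{1-8t}$. The letters $c$ and $K$ denote positive constants, which may change from line to line, and $\asymp$ means equality up to such factors.

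\subsection{Reduction to an estimate on the real line}
With $q=\xi(1-\xi)$, the equation $R'(\xi)=0$ reads $q^2=t(1-2q)$, and $R''(\xi)=2t(1-2\xi)(1-q)/q^3$. Thus
\[
\xi_\pm=\tfrac12\big(1-\sqrt{1-4q_\pm}\big),\qquad q_\pm=-t\pm\sqrt{t+t^2}.
\]
The values $q=1/4$ and $q=1$ occur only at $t=1/8$ and $t=-1$. Also $\gamma=\sqrt t\,e^{-S/2}$, with $t\,dS/dt=\Phi$. So on the disc $|t|<1$ slit along $[1/8,1)$, the quantities~\eqref{eq:gens} are meromorphic in $\sqrt t$, with no pole outside $t=0$. It follows that $A_{g,k,l}$ is analytic on this slit disc. As $t\to1/8$,
\begin{equation}\label{eq:local}
\xi_+=\frac12-\frac{\eps}{2\sqrt3}+O(\eps^2),\qquad R''(\xi_+)\asymp\eps,\qquad b_+\asymp\eps^{1/2},
\end{equation}
while $\gamma$, $\xi_-$ and $b_-$ have non-zero limits.

We use singularity analysis of algebraic functions~\cite[Chapters~VI--VII]{FS}. There are three cases with $\theta\le0$. For $(0,1,1)$, Theorem~\ref{thm:asym} follows from Theorem~\ref{thm:sphere}. For $(0,2,1)$ and $(0,1,2)$ it follows from~\eqref{eq:three}, whose leading singular term $-b_+/4\gamma$ has order $(1-8t)^{1/4}$. In all other cases $\theta>0$, and it suffices to prove that
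\begin{equation}\label{eq:goal}
A_{g,k,l}\asymp\eps^{-2\theta}\qquad\text{as }t\uparrow1/8.
\end{equation}

\subsection{The upper bound}
Let $w$ be complex with $|w-t|\le c\eps^2$, where $c$ is small; we still have $|R''(\xi_+)|\asymp\eps$. On a disc $|\xi-\xi_+|\le c\eps$, Taylor's formula and the identity $R-a_+=\gamma(p-1)^2/p$ give
\begin{equation}\label{eq:scales}
R^{(i)}(\xi)=O(\eps^{3-i})\ \ (i\ge1),\qquad |R'(\xi)|\asymp\eps|\xi-\xi_+|,\qquad |p'(\xi)|\asymp\eps^{1/2},
\end{equation}
and $p$ is univalent there. Near $0$ and $\xi_-$ nothing degenerates.

The iterated residues of Section~\ref{sec:solve} depend only on the germs at these three points, so they still compute $\hat A_{g,k,l}$. We evaluate them on nested circles. Those around $\xi_+$ have radii and mutual distances $\asymp\eps$. Those around $0$ and $\xi_-$ have fixed small radii.

Put $e_m^+=\eps^{3m/2}dp/(p-1)^{m+1}$ and $e_m^-=dp/(p+1)^{m+1}$ for $m\ge1$.

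\begin{lemma}\label{lem:omega}
Let $\chi=2g-2+r>0$. In $\omega_{g,r}$, the coefficient of a product of these forms with $f$ factors of type $e^-$ is $O(\eps^{-4\chi+3f/2})$. The only exception is $(g,r,f)=(0,3,3)$, where it is $O(1)$.
\end{lemma}

\begin{proof}
We use induction on $\chi$ in~\eqref{eq:TR}. The residue at $1$ is computed on a circle of radius $c\eps^{3/2}$, in the coordinate $(p-1)/\eps^{3/2}$. The residue at $-1$ is computed on a fixed circle. On either circle the forms $e_m^\pm(p)$, $e_m^\pm(1/p)$ and $\omega_{0,2}(p,1/p)$ are bounded. The forms $\omega_{0,2}(p^{\pm1},p_i)$ expand with bounded coefficients in the $e_m^+(p_i)$ at $1$, and in the $e_m^-(p_i)$ at $-1$. Only finitely many terms contribute to a residue.

In each term of the bracket, the parameters $\chi'$ of the factors add up to $\chi-1$. A factor with $\chi'>0$, in which $f'$ of the variables $p_i$ carry a form $e^-$, is $O(\eps^{-4\chi'+3f'/2})$. This includes $\omega_{0,3}$, for which $f'\le2$.

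At $1$, the kernel brings a form $e^+(p_0)$ and, by~\eqref{eq:scales}, a factor $O(\eps^{-4})$, as required. At $-1$, it brings a form $e^-(p_0)$ and a bounded factor, which leaves a margin $\eps^{5/2}$. Each factor $\omega_{0,2}(p^{\pm1},p_i)$ uses $\eps^{3/2}$ of this margin. Two such factors occur together only in the exceptional case.
\end{proof}

On our contours $\int_{p(\xi)}^\infty e_m^\pm=O(1)$. Moreover $\int_0^\infty e_m^-=O(1)$ and $\int_0^\infty e_m^+=O(\eps^{3/2})$. So for $j\ge2$, formula~\eqref{eq:var} gives
\begin{equation}\label{eq:Fbound}
\nabla(x_1)\cdots\nabla(x_r)\partial_w^jF_g=O\big(\eps^{8(1-g)-5j/2-4r}\big),
\end{equation}
unless $g=r=0$ and $j\le3$. We subtract from $H$ these exceptional terms, evaluated at $y=\hat y$. This changes only $\hat A_{0,1,1}$, $\hat A_{0,2,1}$ and $\hat A_{0,1,2}$.

Call a variable \emph{near} if it runs around $\xi_+$, and \emph{far} otherwise. By~\eqref{eq:scales} and Cauchy's estimate, a derivative $s_i$ costs $O(\eps^{-3})$ in a near variable and $O(1)$ in a far one. Rescale
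\[
\hbar\to\eps^4\hbar,\qquad \sigma\to\eps^{5/2}\sigma,\qquad \tau\to\eps^{5/2}\tau,\qquad s_i\to\eps^{-3}s_i\ \text{ for near variables}.
\]
Coefficientwise, $U_i=O(1)$ for a near variable and $U_i=1+O(\eps^4)$ for a far one. The factor $\Gamma_{ij}$ is $O(1)$, $O(\eps^5)$ or $O(\eps^8)$ when none, one or both of its variables are far.

So every variable contributes $O(\eps^4)$ to $B_r\,d\xi_1\cdots d\xi_r$. A near variable does so through $d\xi_i/s_i$, and a far one through $U_i-1$ or through an incident edge of $\mathcal G$. This cancels the factor $\eps^{-4r}$ in~\eqref{eq:Fbound}, and the rescaling cancels the rest. All coefficients of the rescaled series $\E[e^H]$ are therefore bounded, and so are those of its logarithm. In other words, $\hat A_{g,k,l}=O(\eps^{-2\theta})$ whenever $\theta>0$.

In~\eqref{eq:shift}, each derivative costs $O(\eps^{-2})$ by Cauchy's estimate, while removing a pole gains $\eps^{5/2}$. The three exceptional series obey the same bounds after differentiation. Indeed $\partial_w\hat A_{0,1,1}$ is a constant plus $O(\eps)$, and $\hat A_{0,2,1}=\hat A_{0,1,2}$ is a constant plus $O(\eps^{1/2})$. When $\theta>0$, each of these functions is differentiated at least once more in~\eqref{eq:shift}. This proves the upper bound in~\eqref{eq:goal}.

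\section{The lower bound}\label{sec:lower}

We glue together bipolar orientations whose poles have degree of order $L=1/\eps$. Throughout, $t<1/8$ is close to $1/8$ unless stated otherwise.

\subsection{Control the degree of the source.}
A \emph{cap} is a spherical bipolar orientation with a marked edge at the source. Let $C_m$ be the series of caps with source of degree $m$, with weight $t$ per edge. Let $P_m$ be the series of plane bipolar orientations with source of degree $m$, with weight $t$ per edge and an extra weight $\rho$ per edge at the sink.

For $0<t<1/8$ and $a\in[a_-,a_+]$, the equation $R(\xi)=a$ has two conjugate roots $\eta,\bar\eta$, with $\im\eta\ge0$, and a real root $1-\zeta$. Evaluating the monic cubic $\xi(\xi-1)(R(\xi)-a)$ at $0$ and $1$ gives
\begin{equation}\label{eq:roots}
|\eta|^2(1-\zeta)=|1-\eta|^2\zeta=t.
\end{equation}
As $a$ increases, $\zeta$ increases from $\zeta_-$ to $\zeta_+$, where $\zeta_\pm=t/(1-\xi_\pm)^2$.

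\begin{lemma}\label{lem:moments}
Let $0<t<1/8$, $0<\xi_0<\xi_+$ and $\rho=1/(1-\xi_0)$. With $r=1/(1-\eta)$,
\[
C_m=\int_{a_-}^{a_+}\frac{\zeta^m\,da}{\pi\sqrt{(a_+-a)(a-a_-)}},\qquad
P_m=\int_{a_-}^{a_+}\frac{\zeta^m\,\im r\;da}{\pi(\rho-1)(R(\xi_0)-a)}.
\]
\end{lemma}

\begin{proof}
We use the inversion principle for heaps~\cite{CF,Viennot}. Call a non-pole vertex \emph{minimal} if all its incoming edges come from the source. These parallel edges cut the sphere into regions. Only the region of the sink can contain vertices, since every vertex has a directed path to the sink. So the edges are consecutive around the source.

Contract a set of minimal vertices into the source, with a sign $-1$ for each. Around the source we see a sequence of blocks, linear in the plane case and cyclic for caps. Let $y$ and $\zeta$ record the degree of the source before and after the contraction. An untouched edge is a block of weight $y\zeta$, and a contracted vertex is a block of weight $-\frac{ty}{1-ty}\frac{\zeta}{1-\zeta}$. The operation is reversible. By inclusion--exclusion, only the orientations with no non-pole vertex survive. Hence for $m\ge1$,
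\begin{equation}\label{eq:system}
\sum_nC_n\,m\,[y^m\zeta^n](-\log N)=t^m,\qquad \sum_nP_n\,[y^m\zeta^n]N^{-1}=(t\rho)^m,
\end{equation}
where $N=1-y\zeta+\frac{ty}{1-ty}\frac\zeta{1-\zeta}$.

We check that the integrals satisfy these equations. At the value of $\zeta$ attached to $a$, relation~\eqref{eq:roots} gives $N=(1-tyr)(1-ty\bar r)/(1-ty)$. So
\[
m[y^m](-\log N)=t^m(r^m+\bar r^m-1),\qquad [y^m]N^{-1}=t^m\,\frac{\im(r^{m+1}-r^m)}{\im r}.
\]
The points $\eta,\bar\eta$ trace a closed curve through $\xi_\pm$ that surrounds $0$ and $\xi_0$ but not $1$. The function $R$ maps its interior conformally onto the complement of $[a_-,a_+]$, sending $0$ to $\infty$. The measure in the first integral is the harmonic measure from $\infty$. So $r^m+\bar r^m$ has mean $2$, which gives the first equation. For $h(\xi)=(1-\xi)^{-m-1}-(1-\xi)^{-m}$, integration along the curve gives
\[
\int_{a_-}^{a_+}\frac{\im h(\eta)\,da}{\pi(R(\xi_0)-a)}=\oint\frac{h(\xi)R'(\xi)\,d\xi}{R(\xi)-R(\xi_0)}=h(\xi_0)-h(0)=\rho^m(\rho-1),
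\]
which is the second equation.

Fix the ratio $\xi_0/\xi_+$. Near $t=0$, the counting series and the integrals are power series in $\sqrt t$, bounded by $(K|t|)^m$. The systems~\eqref{eq:system} reduce to the identity modulo $t$, so the two solutions agree. The series $\xi_+=\sqrt t\,\phi(\xi_+)$ has non-negative coefficients, hence so do the counting series. The integrals are analytic on $0<t<1/8$, so Pringsheim's theorem extends the equalities to this interval.
\end{proof}

By~\eqref{eq:local}, $2\zeta_+=1-2\eps/\sqrt3+O(\eps^2)$. In particular $e^{-2\eps}\le2\zeta_+\le e^{-\eps}$.

\begin{lemma}\label{lem:est}
Suppose that $\xi_+-\xi_0\asymp\eps$. Uniformly in $m\ge1$,
\[
C_m\asymp\zeta_+^m\,\frac{1+m\eps}{m^{3/2}},\qquad
\frac{dC_m}{dt}\le K\zeta_+^m\,m^{1/2},\qquad
P_m\asymp\frac{\zeta_+^m}{m\sqrt{1+m\eps}}.
\]
\end{lemma}

\begin{proof}
Put $x=\zeta_+-\zeta$. The range $x\ge c$ contributes $O(m(\zeta_+-c)^m)$ to each quantity, so we consider small $x$. The zeros $\xi_+$ and $1-\xi_+$ of $R'$ are at distance $\asymp x+\eps$ from $1-\zeta$. Hence
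\[
|da/dx|\asymp(x+\eps)^2,\qquad a_+-a\asymp x(x+\eps)^2,\qquad R(\xi_0)-a\asymp(x+\eps)^3.
\]
From~\eqref{eq:roots} we get
\[
\zeta^2(1-\zeta)^2(\eta-\bar\eta)^2=\prod_\pm(\zeta-\zeta_\pm)(1-\zeta-\zeta_\pm),
\]
so $\im r\asymp\sqrt{x(x+\eps)}$. The two measures of Lemma~\ref{lem:moments} thus have densities $\asymp(x+\eps)/\sqrt x$ and $\asymp\sqrt{x/(x+\eps)}$ in $x$. This gives the first and last estimates.

For the second, differentiate $R(1-\zeta)=a$ in $t$, keeping $(a_+-a)/(a_+-a_-)$ fixed, so that the measure is fixed. Since $da_\pm/dt=(\partial_tR)(\xi_\pm)$, we obtain
\[
-R'(1-\zeta)\,\frac{d\zeta}{dt}=(\partial_tR)(\xi_+)-(\partial_tR)(1-\zeta)+O(a_+-a)=O(x+\eps).
\]
So $d\zeta/dt=O(1/(x+\eps))$, and $dC_m/dt\le Km\int\zeta^mx^{-1/2}dx$.
\end{proof}

\subsection{Cut out the past of an edge.}
The \emph{past} of an edge is the set of vertices from which its tail can be reached by a directed path. A \emph{cone} is a spherical bipolar orientation with a marked edge at the sink, whose past contains all vertices but the sink. A \emph{pyramid} (the term is Viennot's~\cite{Viennot}) is a plane bipolar orientation with such a marked edge, and with no edge joining the two poles.

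We give weight $t$ to each edge that does not enter the sink. Let $I_n$ be the series of cones with sink of degree $n$. Let $J_{ij}$ be the series of pyramids with source of degree $i$ and sink of degree $j$.

\begin{lemma}\label{lem:cones}
There is a constant $\beta>0$ such that $\sum_{\beta L\le n\le L/\beta}I_n2^{-n}\ge cL^{1/2}$.
\end{lemma}

\begin{proof}
In a spherical bipolar orientation, the past of an edge $e$ and its complement are both connected. Contracting one or the other gives a cap and a cone, which determine the orientation. So $\Phi=\sum_nI_nC_n$. Given two edges $e,e'$, acyclicity implies that one of them belongs to the cap of the other. Therefore
\begin{equation}\label{eq:half}
\sum_nI_n\,\frac{dC_n}{dt}\ge\frac12\,\frac{d\Phi}{dt}\ge cL.
\end{equation}

For large $\ell$, define $t'$ by $\sqrt{1-8t'}=K_1/\ell$, where $K_1$ is a large constant. Lemma~\ref{lem:est} and its limit at $1/8$ give $C_n(t')\le\frac12C_n(1/8)$ for $\ell\le n\le2\ell$. Hence
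\[
\sum_{\ell\le n\le2\ell}I_n(1/8)\,C_n(1/8)\le2\big(\Phi(1/8)-\Phi(t')\big)\le K/\ell.
\]
For bounded $\ell$ the same bound holds because $\Phi(1/8)$ is finite. Thus $\sum_{\ell\le n\le2\ell}I_n2^{-n}\le K\ell^{1/2}$, and this range of $n$ contributes at most $K\ell e^{-\ell/L}$ to~\eqref{eq:half}. Summing over dyadic $\ell$, we see that for small $\beta$ the range $[\beta L,L/\beta]$ still contributes at least $cL$. In this range $dC_n/dt\le KL^{1/2}2^{-n}$.
\end{proof}

\begin{lemma}\label{lem:pyr}
For every $\beta'>0$ there is $c>0$ such that $\sum_{i\le\beta'L}\sum_jJ_{ij}2^{i-j}e^{-3j/L}\ge cL$ for large $L$.
\end{lemma}

\begin{proof}
In a plane bipolar orientation, mark an edge that does not leave the source. The edges from the source into its past are consecutive. Indeed, a vertex enclosed by two paths from the source to its tail can reach the sink only by meeting one of them. So the past forms a pyramid, and contracting it into the source leaves a plane bipolar orientation. Taking the position of the pyramid into account, we get at fixed $\rho$
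\begin{equation}\label{eq:pyr}
t\,\partial_tP_m-mP_m=\sum_{i\le m}\sum_j(m-i+1)J_{ij}P_{m-i+j}.
\end{equation}

Let $\eps_1$ be small. Define $t_1,t_2$ by $\sqrt{1-8t_1}=\eps_1$ and $\sqrt{1-8t_2}=2\eps_1$, and take $\xi_0=1/2-\eps_1$. Lemma~\ref{lem:est} applies at both points. For $m=\lceil K_1/\eps_1\rceil$, with $K_1$ a large absolute constant, it gives $P_m(t_2)\le\frac12P_m(t_1)$. By convexity in $t$, the left side of~\eqref{eq:pyr} at $t_1$ is at least $c\,\eps_1^{-2}P_m(t_1)\ge c\,\eps_1^{-1}2^{-m}$.

On the right side, $n=m-i+j$ is at least $j$ and at least $m-i+1$. So $(m-i+1)P_n\le K2^{-n}e^{-j\eps_1}$, and
\[
\sum_{i\le m}\sum_jJ_{ij}(t_1)\,2^{i-j}e^{-j\eps_1}\ge c/\eps_1.
\]
Finally take $\eps_1=\eps\max(3,2K_1/\beta')$, and use $J_{ij}(t)\ge J_{ij}(t_1)$.
\end{proof}

\subsection{Assemble the pieces.}
We use four operations on the sinks of a possibly disconnected oriented map. All of them preserve acyclicity and the number of sources. We describe a vertex by the cyclic list of its edges, in which $\mathfrak a$ and $\mathfrak b$ denote sublists.

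\begin{itemize}
\item \emph{Insert} a pyramid with parameters $(i,j)$. Take $i$ consecutive edges at a sink, use them as the edges leaving the source of the pyramid, and identify the two sinks. The sink gains a marked edge, and its degree changes by $j-i$.
\item \emph{Split} a sink $(e,\mathfrak a,e',\mathfrak b)$, where $e,e'$ are marked. Replace it by a vertex $(e,f,e',f')$ and two sinks $(f,\mathfrak a)$ and $(f',\mathfrak b)$, where $f,f'$ are new edges.
\item \emph{Merge} two sinks $(e,\mathfrak a)$ and $(e',\mathfrak b)$, where $e,e'$ are marked. Replace them by a vertex $(e,f,e',f')$ and a sink $(f,\mathfrak a,f',\mathfrak b)$.
\item \emph{Close} a sink of degree $n$ with a cap of source degree $n$. Delete these two vertices and join their edges in cyclic order, the marked edge of the cap being placed by a fixed rule.
\end{itemize}

Only a merge changes the surface. It is undone by cutting along the cycle $f,f'$ and shrinking both copies to points, so it either connects two components or adds a handle. We call the vertices $(e,f,e',f')$ \emph{saddles}.

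Start with $k$ cones whose sink degrees lie in $[\beta L,L/\beta]$. Connect them by $k-1$ merges. Then, $g$ times, split the sink and merge the two new sinks. Then perform $l-1$ splits, and close the $l$ sinks. The result is connected, has genus $g$, and has $k$ sources and $l$ sinks.

There are $h=2g-2+k+l$ saddles, which require $2h$ marked edges. The cones supply $k$ of them. Each of the other $2h-k$ is created, just before it is needed, by inserting a pyramid with $i\le5^{-h}\beta L/12$. We place it within the middle third of the edges at the sink, counted from the marked edge if there is one, and otherwise from an edge chosen by a fixed rule. A split or a merge, with its insertions, divides the smallest sink degree by at most $5$. So all sink degrees stay above $5^{-h}\beta L$, and each pyramid has at least $cL$ possible positions.

\begin{lemma}\label{lem:inj}
Each oriented map is obtained at most $(2h)!$ times, and has at most $2h$ automorphisms.
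\end{lemma}

\begin{proof}
In a spherical bipolar orientation, the incoming edges at a vertex are consecutive. Otherwise two paths from the source to this vertex would separate two of its outgoing edges, and a path to the sink from one of those would create a directed cycle. So the saddles are the only vertices where the directions alternate, and the marked edges are the $2h$ edges entering them. Automorphisms permute these edges freely.

Suppose that the order in which they were created is given. The vertices of the cone or pyramid that carries a marked edge are those of its past, except for the saddles and the vertices of earlier pieces. This recovers the pieces and their positions one after the other. What remains are the caps.
\end{proof}

By Lemma~\ref{lem:est}, $C_n\ge cL^{-3/2}2^{-n}e^{-3n/L}$ for all $n\ge1$. Splits and merges preserve the sum of the sink degrees, and each has weight $t^2$. So the total weight of the caps is at least $cL^{-3l/2}$, times $2^{-n}e^{-3n/L}$ for each cone with sink of degree $n$, times $2^{i-j}e^{-3j/L}$ for each pyramid with parameters $(i,j)$. Lemmas~\ref{lem:cones}, \ref{lem:pyr} and~\ref{lem:inj} now give
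\[
A_{g,k,l}\ \ge\ c\,L^{k/2}\,(L\cdot L)^{2h-k}\,L^{-3l/2}\ =\ c\,L^{8(g-1)+5(k+l)/2}\ =\ c\,\eps^{-2\theta}.
\]
This is the lower bound in~\eqref{eq:goal}, and Theorem~\ref{thm:asym} follows.

\begin{thebibliography}{99}

\bibitem{Baxter} R.~J. Baxter. Dichromatic polynomials and Potts models summed over rooted maps. \emph{Ann. Comb.}, 5:17--36, 2001.

\bibitem{BC1} E.~A. Bender and E.~R. Canfield. The asymptotic number of rooted maps on a surface. \emph{J. Combin. Theory Ser. A}, 43:244--257, 1986.

\bibitem{BC2} E.~A. Bender and E.~R. Canfield. The number of rooted maps on an orientable surface. \emph{J. Combin. Theory Ser. B}, 53:293--299, 1991.

\bibitem{BBF} N.~Bonichon, M.~Bousquet-M\'elou, and \'E.~Fusy. Baxter permutations and plane bipolar orientations. arXiv:0805.4180.

\bibitem{BFR} M.~Bousquet-M\'elou, \'E.~Fusy, and K.~Raschel. Plane bipolar orientations and quadrant walks. arXiv:1905.04256.

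\bibitem{BGM} J.~Bouttier, E.~Guitter, and G.~Miermont. Enumeration of maps with tight boundaries and the Zhukovsky transformation. arXiv:2406.13528.

\bibitem{BH} E.~Br\'ezin and S.~Hikami. Correlations of nearby levels induced by a random potential. \emph{Nuclear Phys. B}, 479:697--706, 1996.

\bibitem{CF} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.

\bibitem{DHTY} X.~Di, N.~Holden, Z.~Tu, and P.~Yu. Oriented planar maps and annular mating of trees. arXiv:2608.27630.

\bibitem{Eynard} B.~Eynard. \emph{Counting Surfaces}. Birkh\"auser, 2016.

\bibitem{EO} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. \emph{Commun. Number Theory Phys.}, 1:347--452, 2007.

\bibitem{FFNO} S.~Felsner, \'E.~Fusy, M.~Noy, and D.~Orden. Bijections for Baxter families and related objects. arXiv:0803.1546.

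\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{Fusy} \'E.~Fusy. Bijective counting of involutive Baxter permutations. arXiv:1010.3850.

\bibitem{FPS} \'E.~Fusy, D.~Poulalhon, and G.~Schaeffer. Bijective counting of plane bipolar orientations and Schnyder woods. arXiv:0803.0400.

\bibitem{Gessel} I.~M. Gessel. Acyclic orientations and chromatic generating functions. \emph{Discrete Math.}, 232:119--130, 2001.

\bibitem{Kazakov} V.~A. Kazakov. Exactly solvable Potts models, bond- and tree-like percolation on dynamical (random) planar lattice. \emph{Nuclear Phys. B Proc. Suppl.}, 4:93--97, 1988.

\bibitem{KMSW} R.~Kenyon, J.~Miller, S.~Sheffield, and D.~B. Wilson. Bipolar orientations on planar maps and SLE$_{12}$. \emph{Ann. Probab.}, 47:1240--1269, 2019.

\bibitem{Lass} B.~Lass. Orientations acycliques et le polyn\^ome chromatique. \emph{European J. Combin.}, 22:1101--1123, 2001.

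\bibitem{MS} A.~Morozov and Sh.~Shakirov. Generation of matrix models by $\hat W$-operators. \emph{J. High Energy Phys.}, 04:064, 2009.

\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, entry A064062, comment by D.~Callan.

\bibitem{Viennot} G.~X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234, pages 321--350. Springer, 1986.

\end{thebibliography}
\end{document}
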